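\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Proj}{Proj}

\title[Betti numbers of $n+1$ general forms]{Betti numbers of ideals generated by $n+1$ general forms, three of which have large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the minimal free resolution of $n+1$ general forms in $n\ge 4$ variables when the degrees satisfy $d_{n-1}\le d_n\le d_{n+1}$ and $d_{n-1}+d_n>d_{n+1}+\sum_{i\le n-2}(d_i-1)$. The first $n-2$ degrees are otherwise arbitrary. The difficult case is when $\sum_{i}(d_i-1)$ is even, and we show that there every redundant term is accounted for by Koszul relations. One pair of Betti numbers is left undetermined if $n\equiv 3 \pmod 4$ and $d_1,\dots,d_{n-2}$ are all odd. With the same exception, we obtain the resolution of the general Artinian Gorenstein quotient of a general complete intersection curve, for all odd socle degrees above an explicit bound.
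\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be a polynomial ring in $n$ variables over a field $k$ of characteristic $0$, and let $I=(f_1,\dots,f_{n+1})$ be generated by general forms of degrees $d_1,\dots,d_{n+1}\ge 2$. The Hilbert function of $R/I$ is known by the theorem of Stanley and Watanabe \cite{Stanley,Watanabe}. What is known about its Betti numbers depends on the parity of $t=\sum_{i=1}^{n+1}(d_i-1)$. For odd $t$ they are forced by the Hilbert function and the Koszul relations, see \cite{MMN}, \cite{PR} and \cite[Theorem 2.7]{Dannetun}. For even $t$ the last two rows of the Betti table may overlap, and the Hilbert function only gives differences of their entries.

In this paper we treat the case of even $t$, in any number $n\ge4$ of variables, under the hypothesis
\begin{equation}\label{eq:cone}
d_{n-1}\le d_n\le d_{n+1},\qquad d_{n-1}+d_n>d_{n+1}+\sum_{i=1}^{n-2}(d_i-1).
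\end{equation}
Theorem \ref{thm:main} gives the Betti numbers in closed form. Once the Koszul relations are set aside, the last two rows do not overlap. The only case not completely covered is when $n\equiv3\pmod 4$ and $d_1,\dots,d_{n-2}$ are all odd, where we obtain all Betti numbers except two. For example, the theorem gives the full resolution of $n-2$ general quadrics together with three general forms of degree $d$, for every $n\geq 4$ and every $d\ge n-1$ with $t$ even.

We also resolve the Gorenstein algebra $R/G$, where $G=(f_1,\dots,f_n)\colon (f_{n+1})$. The strict inequality in \eqref{eq:cone} says that the socle degree of $R/G$ is at least $2\sum_{i\le n-2}(d_i-1)-1$. So for fixed $d_1,\dots,d_{n-2}$ it excludes only finitely many socle degrees. It does exclude the case of equal degrees, and we do not settle the problem for all degree sequences.

The proof has three steps. In Section 2 we reduce the problem to the ranks of certain maps attached to the syzygies of $f_{n-1},f_n,f_{n+1}$ on the curve $f_1=\dots=f_{n-2}=0$. In Section 3 we study maps built from skew-symmetric weights on the edges of a grid, and find weights for which they have maximal rank. In Section 4 we let the curve be a union of lines indexed by this grid, and show that any choice of non-zero weights comes from an almost complete intersection.

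\subsection{Background and motivation}
Iarrobino \cite{Iarrobino} conjectured that consecutive modules in the resolution of general forms have no common summands other than those caused by Koszul relations. Counterexamples were found by Migliore and Mir\'o-Roig \cite{MM1,MM2} and by Pardue and Richert \cite{PR}. It therefore becomes a question for which degrees the prediction is right.

For $n+1$ forms the case $n=3$ is solved in \cite{MM1}. That paper also resolves the general compressed Gorenstein algebra of sufficiently large odd socle degree in an even number of variables. The work closest to ours is that of Migliore, Mir\'o-Roig and Nagel \cite{MMN}, on Gorenstein algebras which are relatively compressed with respect to a general complete intersection. In odd socle degree they find the resolution for a quadric in four variables. For complete intersections of codimension at most $n-2$ they give a result that is conditional on Musta\c t\u a's conjecture \cite{Mustata} on the resolution of general points. Our Corollary \ref{cor:gor} is unconditional in codimension $n-2$.

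A more recent approach is to specialize to powers of general linear forms. Diethorn et al.\ \cite{D1} resolved $n+1$ squares. In \cite{D2} they derived bounds for $n+1$ general quadrics with $n$ odd, and found two of the Betti numbers. Dannetun \cite{Dannetun} resolved $n+1$ powers when one exponent is $2$, and deduced that $R/I$ is level if some $f_i$ is a quadric. These specializations give upper bounds for general forms, but Example \ref{ex} shows that the bounds are not sharp. This is why we use a different specialization.

Several of our tools are familiar from elsewhere. Degenerating a curve to a union of lines in order to study syzygies goes back at least to Bayer and Eisenbud \cite{BE}. The connection between rank two bundles and skew-symmetric matrices is as in \cite{Beauville}. The maps of Section 3 are Koszul flattenings \cite{LO}, and the use of weights on a grid was suggested by Huang's signed hypercube \cite{Huang}.

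\section{Preliminaries}
Ranks do not change under field extension, so we assume that $k$ is algebraically closed. Throughout, $n\ge4$, the degrees $d_i\ge2$ satisfy \eqref{eq:cone}, and $t=2s$ is even. We put
$$
c=n-2,\qquad \tau=\sum_{i=1}^c(d_i-1),\qquad \Delta=d_1\cdots d_c,
$$
and write $R=T[x_1,\dots,x_c]$ with $T=k[u,v]$. Since $2s=\tau+d_{n-1}+d_n+d_{n+1}-3$, the strict inequality in \eqref{eq:cone} is equivalent to each of
\begin{equation}\label{eq:ineq}
d_{n+1}+\tau\le s+1\qquad\text{and}\qquad d_{n-1}+d_n\ge s+2.
\end{equation}

Let $\mathcal U\subset\prod_iR_{d_i}$ be the open set of tuples $(f_1,\dots,f_{n+1})$ for which $f_1,\dots,f_c,u,v$ is a regular sequence and $R/I$ is Artinian. For such a tuple, $S=R/(f_1,\dots,f_c)$ is a free $T$-module of rank $\Delta$. It is resolved over $R$ by the Koszul complex $K_\bullet$, where
$$
K_p=\bigoplus_{1\le i_1<\dots<i_p\le c}R(-d_{i_1}-\dots-d_{i_p}).
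$$
Define $Z$ by the exact sequence
\begin{equation}\label{eq:Z}
0\to Z\to\bigoplus_{j=n-1}^{n+1}S(-d_j)\xrightarrow{(f_{n-1},f_n,f_{n+1})}S\to R/I\to0.
\end{equation}
As the kernel of a map between free $T$-modules, $Z$ is free over $T$. We call the tuple \emph{balanced} if $Z\cong T(-s-1)^\Delta\oplus T(-s-2)^\Delta$ over $T$. In this case $\overline Z=Z/(u,v)Z$ lives in two degrees, and its Koszul complex with respect to $x_1,\dots,x_c$ is the direct sum of the maps
$$
\partial_p\colon \textstyle\bigwedge^pk^c\otimes \overline Z_{s+1}\to\bigwedge^{p-1}k^c\otimes\overline Z_{s+2}.
$$
Since $u,v$ is a regular sequence on $Z$, the minimal free resolution $F_\bullet$ of $Z$ over $R$ has
\begin{equation}\label{eq:F}
F_p=R(-s-1-p)^{\dim\ker\partial_p}\oplus R(-s-2-p)^{\dim\coker\partial_{p+1}}.
\end{equation}

\begin{lemma}\label{lem:open}
The balanced tuples form an open subset of $\mathcal U$, and on this subset the rank of each $\partial_p$ is lower semicontinuous.
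\end{lemma}
\begin{proof}
The degrees in a homogeneous $T$-basis of $S$ add up to $\Delta\tau/2$. Comparing Hilbert polynomials in \eqref{eq:Z}, we see that $Z$ has rank $2\Delta$ and that the degrees in a $T$-basis add up to
$$
\Delta(\tau+d_{n-1}+d_n+d_{n+1})=\Delta(2s+3).
$$
Hence a tuple is balanced if and only if $Z_s=0$ and $\dim Z_{s+1}\le\Delta$. These conditions are open, because the spaces $S_j$ form vector bundles over $\mathcal U$. Over the balanced locus $Z_{s+1}$ and $Z_{s+2}/(u,v)Z_{s+1}$ are again vector bundles, and the $\partial_p$ are maps of vector bundles.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that the tuple is balanced, that $f_1,\dots,f_n$ is a regular sequence, that $\partial_c$ is injective and that $\partial_1$ is surjective. Then the $i$-th modules in the minimal free resolutions of $R/I$ and $R/G$ are, respectively,
\begin{align}
&K_i\oplus\bigoplus_{j=n-1}^{n+1}K_{i-1}(-d_j)\oplus F_{i-2},\label{eq:resI}\\
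&K_i\oplus F_{i-1}(d_{n+1})\oplus K_{i-2}(d_{n+1}-d_{n-1}-d_n).\label{eq:resG}
\end{align}
\end{lemma}
\begin{proof}
Applying the mapping cone twice to \eqref{eq:Z} gives a free resolution with terms \eqref{eq:resI}. Apart from the differentials of $K_\bullet$ and $F_\bullet$, its differential has components
$$
K_p(-d_j)\to K_p,\qquad F_p\to K_p(-d_j),\qquad F_p\to K_{p+1}.
$$
We check that none has a unit entry. The first is multiplication by $f_j$. The generators of $K_p$ have degree at most $p+\tau$, with equality only for $p=c$. By \eqref{eq:ineq} those of $K_p(-d_j)$ have degree at most $s+1+p$, again with equality only possible for $p=c$. The generators of $F_p$ have degree at least $s+1+p$, and those of $F_c$ have degree $s+2+c$ since $\partial_c$ is injective. This handles the second component. The third is handled by $\tau<s$.

Projecting $Z$ to the last summand in \eqref{eq:Z} gives the exact sequence
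$$
0\to S(-d_{n-1}-d_n)\to Z\to S(-d_{n+1})\to (R/G)(-d_{n+1})\to0,
$$
and hence a resolution with terms \eqref{eq:resG}. The new components to check are the maps from $K_p(-d_{n-1}-d_n)$ to $F_p$ and to $K_{p+1}(-d_{n+1})$. By \eqref{eq:ineq} the source is generated in degrees at least $s+2+2p$, while both targets are generated in degrees at most $s+2+p$. So only $p=0$ matters. Now $F_0$ is generated in degree $s+1$ since $\partial_1$ is surjective, and $K_1(-d_{n+1})$ is generated in degrees at most $s+1$ since $c\ge2$.
\end{proof}

\section{Skew systems on grids}
In this section $c$ may be any non-negative integer. A \emph{grid} is a product $\Gamma=\Gamma_1\times\dots\times\Gamma_c$ of finite sets, and its \emph{type} is $(|\Gamma_1|,\dots,|\Gamma_c|)$. Two points of $\Gamma$ form an \emph{$i$-edge} if they differ in the $i$-th coordinate and in no other. Let $E$ be the vector space with basis $\Gamma$.

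A \emph{skew system} on $\Gamma$ is a tuple $H=(H_1,\dots,H_c)$ of skew-symmetric $\Gamma\times\Gamma$ matrices such that $H_i[\beta,\alpha]=0$ unless $\{\alpha,\beta\}$ is an $i$-edge. We say that $H$ has $c$ \emph{directions}. With $\theta_1,\dots,\theta_c$ a basis of $k^c$, we associate to $H$ the graded space and the operator
$$
W=\bigoplus_pW_p,\quad W_p=\textstyle\bigwedge^pk^c\otimes E,\qquad \delta=\displaystyle\sum_{i=1}^c(\theta_i\wedge -)\otimes H_i,
$$
and we write $\delta_p\colon W_p\to W_{p+1}$ for its graded pieces. The $H_i$ need not commute, so in general $\delta^2\neq0$.

We record two simple facts. First, the transpose of $\delta_p$ under the wedge pairing is $\pm\delta_{c-1-p}$. So all $\delta_p$ have maximal rank as soon as $\delta_p$ is injective for $p\le(c-1)/2$. Second, $\delta$ anticommutes with each $\theta_i$. So if $\delta_p$ is injective and $p\le c$, then $\delta_{p-1}$ is injective.

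As a graded $k[\delta]$-module, $W$ is a direct sum of \emph{strings}. A string of length $r$ has a homogeneous basis $y_0,\dots,y_{r-1}$ with $\delta y_a=y_{a+1}$ and $\delta y_{r-1}=0$. We call $H$ \emph{Lefschetz} if $\delta^{c-2p}\colon W_p\to W_{c-p}$ is bijective for all $p<c/2$. Equivalently, the degrees of each string are symmetric about $c/2$.

For odd $|\Gamma_i|$ the matrix $H_i$ is necessarily singular, and the following construction is what lets us deal with this. On $\Gamma=\mathbb F_3^c$, let $E_a$ be spanned by the points with coordinate sum $a\in\mathbb F_3$. Let $\rho_i$ be translation by the $i$-th unit vector. Define
$$
J_a^{(i)}=\begin{cases}0&\text{on }E_a,\\ \rho_i&\text{on }E_{a+1},\\ -\rho_i^{-1}&\text{on }E_{a+2}.\end{cases}
$$
This matrix is skew-symmetric and supported on $i$-edges. It has kernel $E_a$ and interchanges $E_{a+1}$ and $E_{a+2}$.

\begin{lemma}\label{lem:odd}
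There are Lefschetz systems of type $(2)$ and of type $(3,3,3)$.
\end{lemma}
\begin{proof}
For type $(2)$ take any non-zero skew-symmetric matrix. For type $(3,3,3)$, index the directions by $\mathbb F_3$, and put $H_i=J_i^{(i)}$ and $\rho=\rho_0\rho_1\rho_2$. Note that $\rho^3=1$.

The map $\delta^3\colon W_0\to W_3$ is given by $\sum_\pi\sgn(\pi)H_{\pi(0)}H_{\pi(1)}H_{\pi(2)}$. Only two terms are non-zero on $E_a$. They are $H_{a+1}H_aH_{a-1}=\rho$, which comes from an odd permutation, and $H_{a-1}H_aH_{a+1}=-\rho^{-1}$, which comes from an even one. The sum is $-(\rho+\rho^{-1})$, which is invertible.

Next suppose that $\omega=\sum_i\theta_i\otimes\omega_i$ lies in the kernel of $\delta_1$. This means that
$$
H_{a+1}\omega_{a+2}=H_{a+2}\omega_{a+1}\qquad\text{for all }a\in\mathbb F_3.
$$
The components of this equation in $E_{a+2}$ and $E_{a+1}$ say that $\omega_{a+2}$ and $\omega_{a+1}$ have no component in $E_a$. Hence $\omega_i\in E_i$ for every $i$. The component in $E_a$ now reads $\omega_{a+1}=-\rho_{a+1}\rho_{a+2}\,\omega_{a+2}$. Composing these three relations gives $\omega_i=-\rho^2\omega_i$, so $\omega=0$.
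\end{proof}

\begin{lemma}\label{lem:extend}
If $c$ is odd and there is a Lefschetz system of type $(m_1,\dots,m_c)$, then there is one of type $(m_1,\dots,m_c,m)$ for $m=2$ and for $m=3$.
\end{lemma}
\begin{proof}
Let $D=\diag(1,\dots,m)$, and let $B$ be a skew-symmetric $m\times m$ matrix with non-zero entries off the diagonal. Consider the skew system
$$
(H_1\otimes D,\dots,H_c\otimes D,\ 1\otimes B).
$$
Its operator is $\tilde\delta=\delta D+\theta B$, where $\theta=\theta_{c+1}$ anticommutes with $\delta$. Hence
$$
\tilde\delta^{\,l}=\delta^lD^l+\theta\,\delta^{l-1}B_l,\qquad B_l=\sum_{a=0}^{l-1}(-1)^aD^aBD^{l-1-a}.
$$
For even $l>0$ we have $B_l[x,y]=B[x,y](y^l-x^l)/(x+y)$. This matrix is symmetric, and its entries vanish exactly on the diagonal. For $m=2,3$ such a matrix is invertible.

We may check the Lefschetz condition separately for each string $y_0,\dots,y_{r-1}$ of $W$. Its length $r$ is even, since $c$ is odd. For $0\le i<r/2$ we must show that $\tilde\delta^{\,r-2i}$ is bijective from
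$$
(y_i\otimes k^m)\oplus(\theta y_{i-1}\otimes k^m)\quad\text{to}\quad (y_{r-i}\otimes k^m)\oplus(\theta y_{r-i-1}\otimes k^m),
$$
where $y_{-1}=y_r=0$. For $i=0$ this map is $B_r$. For $i>0$ it is block triangular with diagonal blocks $D^{r-2i}$.
\end{proof}

The \emph{product} of skew systems $H$ on $\Gamma$ and $H'$ on $\Gamma'$ is the system on $\Gamma\times\Gamma'$ consisting of the matrices $H_i\otimes1$ and $1\otimes H_j'$. Its operator on $W\otimes W'$ is $\delta+\delta'$, where $\delta$ and $\delta'$ anticommute.

\begin{lemma}\label{lem:product}
Let $H$ be a Lefschetz system with $2q$ directions, and let $H'$ be a skew system.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $H'$ is Lefschetz with an even number of directions, then the product is Lefschetz.
\item Let $q'$ be an integer such that every string of $W'$, of length $r$ and top degree $b$, satisfies $b-\lceil r/2\rceil\ge q'$. Then $\delta+\delta'$ is injective in degrees $p\le q+q'$.
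\end{enumerate}
\end{lemma}
\begin{proof}
(a) A system with $2q$ directions is Lefschetz exactly when $\delta^2$ is the raising operator of an $\mathfrak{sl}_2$-representation in which $W_p$ has weight $p-q$. Since $(\delta+\delta')^2=\delta^2+\delta'^2$, the claim follows by taking the tensor product of the two representations.

(b) We may replace $W'$ by one string $y_0,\dots,y_{r-1}$. Suppose that $\sum_aw_a\otimes y_a$ has degree $p$ and is killed by $\delta+\delta'$. Then $\delta w_0=0$ and $w_{a-1}=\pm\delta w_a$ for $a\ge1$, so $\delta^rw_{r-1}=0$. The degree of $w_{r-1}$ is $p-b\le q-\lceil r/2\rceil$, and in this degree $\delta^{2\lceil r/2\rceil}$ is injective. Hence $w_{r-1}=0$, and so all $w_a$ vanish.
\end{proof}

Two small types have to be treated by hand.

\begin{lemma}\label{lem:small}
There is a skew system of type $(3,3)$ with $\delta_0$ injective, and one of type $(2,3,3)$ with $\delta_1$ injective.
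\end{lemma}
\begin{proof}
On $\mathbb F_3^2$ the matrices $J_1^{(1)}$ and $J_2^{(2)}$ have no common kernel, which gives the first claim. For the second, write $E$ as a sum of two copies of the space with basis $\mathbb F_3^2$, and put
$$
H_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad H_1=\begin{pmatrix}J_1^{(1)}&0\\0&2J_2^{(1)}\end{pmatrix},\quad H_2=\begin{pmatrix}J_2^{(2)}&0\\0&J_1^{(2)}\end{pmatrix}.
$$
If $\sum_i\theta_i\otimes\omega_i$ is killed by $\delta$, then $\omega_i=H_0^{-1}H_i\omega_0$ and
$$
(H_1H_0^{-1}H_2-H_2H_0^{-1}H_1)\,\omega_0=0.
$$
This matrix is block antidiagonal. Up to sign, its blocks are
$$
Q=J_1^{(1)}J_1^{(2)}-2J_2^{(2)}J_2^{(1)}
$$
and the transpose of $Q$. The matrix $Q$ preserves each $E_a$. It acts on $E_1$, $E_2$ and $E_0$ by operators of the form $2P$, $-P$ and $2P-P'$ respectively, where $P$ and $P'$ denote permutation matrices. All three are invertible, so $\omega_0=0$.
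\end{proof}

\begin{prop}\label{prop:grid}
Let $c\ge2$ and $d_1,\dots,d_c\ge2$. For a general skew system of type $(d_1,\dots,d_c)$ every $\delta_p$ has maximal rank, except possibly for $p=(c-1)/2$ when $c\equiv1\pmod4$ and all $d_i$ are odd.
\end{prop}
\begin{proof}
The skew systems of a given type form a vector space, so one example suffices. Partition each $\Gamma_i$ into sets of size $2$, together with one set of size $3$ if $d_i$ is odd. This partitions $\Gamma$ into subgrids whose types have all entries equal to $2$ or $3$. The type $(3,\dots,3)$ occurs only if all $d_i$ are odd. A direct sum of skew systems on these subgrids is a skew system on $\Gamma$. We may therefore assume that each $d_i$ is $2$ or $3$. The order of the entries plays no role.

Call a type \emph{good} if it has even length and admits a Lefschetz system. By Lemmas \ref{lem:odd} and \ref{lem:extend} the types
$$
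(2,2),\quad(2,3),\quad(3,3,3,2),\quad(3,3,3,3)
$$
are good, and by Lemma \ref{lem:product}(a) so is any concatenation of them, including the empty one. We claim that every type of even length is good, unless it consists only of threes and has length $2$ modulo $4$. Indeed, remove groups of four threes until at most three are left. If one or three are left, the number of twos is odd, and we use $(2,3)$ or $(3,3,3,2)$. If two are left and there are twos, then there are at least two of them, and we use $(2,3)$ twice. The remaining twos are paired off.

Let $c$ be even. If the type is good we are done. Otherwise it is a good type of length $c-2$ followed by $(3,3)$. For the system of type $(3,3)$ in Lemma \ref{lem:small}, every string has top degree $1$ or $2$, so Lemma \ref{lem:product}(b) applies with $q'=0$. It gives injectivity for $p\le c/2-1$, as required.

Let $c$ be odd, and suppose first that we are not in the exceptional case. Type $(2,3,3)$ is covered by Lemma \ref{lem:small}. For any other type, set aside $(3,3,3)$ if there are at least three threes, and set aside $(2)$ otherwise. By the claim, what remains is good. The part set aside has $2l+1$ directions, with $l=0$ or $1$, and it admits a Lefschetz system by Lemma \ref{lem:odd}. A string of length $r$ for this system has top degree $l+r/2$. So Lemma \ref{lem:product}(b) applies with $q'=l$, and gives injectivity for $p\le(c-1)/2$.

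In the exceptional case set aside a single $3$. What remains is good, and Lemma \ref{lem:product}(b) with $q'=-1$ gives injectivity for $p<(c-1)/2$.
\end{proof}

\section{Resolutions of $R/I$ and $R/G$}
We return to the notation of Section 2. It remains to turn a skew system into an ideal.

\begin{prop}\label{prop:realize}
Let $H$ be a skew system of type $(d_1,\dots,d_c)$ with $H_i[\beta,\alpha]\ne0$ for every $i$ and every $i$-edge $\{\alpha,\beta\}$. Then there is a balanced tuple in $\mathcal U$ for which each $\partial_p$ has the same rank as $\delta_{c-p}$.
\end{prop}
\begin{proof}
\emph{The curve.} Choose linear forms $\ell_{i,a}\in T_1$, for $1\le i\le c$ and $a\in\Gamma_i$, such that the differences $\ell_{i,a}-\ell_{i,b}$ are non-zero and pairwise non-proportional. Here $i$ is arbitrary and $\{a,b\}$ runs over the two-element subsets of $\Gamma_i$. Put
$$
f_i=\prod_{a\in\Gamma_i}(x_i-\ell_{i,a}),\qquad 1\le i\le c.
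$$
Then $C=\Proj S$ is the reduced union of the lines $L_\alpha$, $\alpha\in\Gamma$, with ideals $\mathfrak p_\alpha=(x_i-\ell_{i,\alpha_i}\mid 1\le i\le c)$. Two lines meet only if their indices form an edge, and no three lines have a common point.

\emph{The module.} Let $N$ be the free $T$-module with basis elements $g_\alpha$ of degree $0$ and $h_\alpha$ of degree $1$, for $\alpha\in\Gamma$. Define
\begin{equation}\label{eq:N}
x_ig_\alpha=\ell_{i,\alpha_i}g_\alpha+\sum_\beta H_i[\beta,\alpha]h_\beta,\qquad x_ih_\alpha=\ell_{i,\alpha_i}h_\alpha.
\end{equation}
These operators commute, because for $j\neq i$ the matrix $H_i$ only connects points with the same $j$-th coordinate. The form $f_i$ kills $h_\alpha$. It also kills $g_\alpha$: the element $(x_i-\ell_{i,\alpha_i})g_\alpha$ is a combination of elements $h_\beta$ with $\beta_i\ne\alpha_i$, and each of these is killed by another factor of $f_i$. So $N$ is an $S$-module, and there is an exact sequence
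\begin{equation}\label{eq:ext}
0\to\bigoplus_\alpha(R/\mathfrak p_\alpha)(-1)\to N\to\bigoplus_\alpha R/\mathfrak p_\alpha\to0,
\end{equation}
where the submodule is generated by the $h_\alpha$.

We claim that the sheaf $\mathcal F=\widetilde N$ is locally free of rank two on $C$. By \eqref{eq:ext} it has rank two along each line, and its fiber at a point lying on only one line has dimension at most two. Consider a point of $L_\alpha\cap L_\beta$, where $\{\alpha,\beta\}$ is an $i$-edge. Every $h_\gamma$ with $\gamma\ne\alpha,\beta$ vanishes in the fiber at this point. The first relation in \eqref{eq:N} then shows that $H_i[\beta,\alpha]h_\beta$ vanishes there, and so does $h_\beta$. By symmetry so does $h_\alpha$. By \eqref{eq:ext} the fiber therefore has dimension two. As $C$ is reduced, the claim follows.

\emph{The determinant.} Give $N$ the skew-symmetric $T$-bilinear form with $\langle g_\alpha,h_\alpha\rangle=1=-\langle h_\alpha,g_\alpha\rangle$ and all other pairings of basis elements zero. It is perfect and has degree $-1$. Each $x_i$ is self-adjoint. The only case that needs checking is
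$$
\langle x_ig_\alpha,g_\beta\rangle=-H_i[\beta,\alpha]=H_i[\alpha,\beta]=\langle g_\alpha,x_ig_\beta\rangle,
$$
and this is where skew-symmetry is used. Hence $(y,z)\mapsto(w\mapsto\langle wy,z\rangle)$ is an alternating $S$-bilinear pairing $N\times N\to\Hom_T(S,T)$. It is perfect, because $\Hom_S(N,\Hom_T(S,T))=\Hom_T(N,T)$. Since $S$ is a complete intersection we have $\Hom_T(S,T)\cong S(\tau)$. We obtain a perfect alternating pairing
$$
N_a\times N_b\to S_{a+b+\tau-1},\qquad (y,z)\mapsto y\wedge z,
$$
which is non-degenerate on every fiber of $\mathcal F$.

\emph{The last three forms.} For $j=n-1,n,n+1$ put $e_j=s+2-\tau-d_j$. By \eqref{eq:ineq} we have $e_j\ge1$, so $N_{e_j}$ generates $\mathcal F(e_j)$. The $2\times3$ matrices of rank less than two have codimension two, and $C$ is a curve. Therefore general elements $\sigma_j\in N_{e_j}$ span every fiber of $\mathcal F$. Choose forms in $R$ with images
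$$
f_{n-1}=\sigma_n\wedge\sigma_{n+1},\qquad f_n=\sigma_{n+1}\wedge\sigma_{n-1},\qquad f_{n+1}=\sigma_{n-1}\wedge\sigma_n
$$
in $S$. The degree of $f_{n-1}$ is $e_n+e_{n+1}+\tau-1=d_{n-1}$, and similarly for the other two. The three forms have no common zero on $C$, so the tuple lies in $\mathcal U$.

Consider the sequence
$$
0\to\mathcal F(-s-1)\xrightarrow{\ y\mapsto(y\wedge\sigma_j)_j\ }\bigoplus_{j=n-1}^{n+1}\mathcal O_C(-d_j)\xrightarrow{(f_{n-1},f_n,f_{n+1})}\mathcal O_C\to0.
$$
It is a complex by the Pl\"ucker relation among four vectors in a plane. On each fiber the first map is injective and the second is surjective, so it is exact. Both $S$ and $N$ have depth two. Taking global sections in all twists therefore gives $Z\cong N(-s-1)$, and the tuple is balanced.

Finally, by \eqref{eq:N}, $x_i$ acts on $N/(u,v)N=E\oplus E(-1)$ through $H_i$. The isomorphisms $\bigwedge^pk^c\cong\bigwedge^{c-p}k^c$ turn contraction into exterior multiplication, and so identify $\partial_p$ with $\pm\delta_{c-p}$.
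\end{proof}

We can now prove the main theorem. Write $(x)_+=\max(x,0)$.

\begin{theorem}\label{thm:main}
Let $n\ge4$, and let $f_1,\dots,f_{n+1}$ be general forms in $n$ variables over a field of characteristic $0$. Assume that their degrees $d_i\ge2$ satisfy \eqref{eq:cone} and that $\sum_i(d_i-1)=2s$ is even. With $c=n-2$ and $\Delta=d_1\cdots d_c$, put
$$
a_p=\Delta\left(\binom cp-\binom c{p-1}\right)_{\!+},\qquad b_p=\Delta\left(\binom cp-\binom c{p+1}\right)_{\!+},
$$
and $F_p=R(-s-1-p)^{a_p}\oplus R(-s-2-p)^{b_p}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $n\not\equiv3\pmod4$, or that one of $d_1,\dots,d_{n-2}$ is even. Then the $i$-th modules in the minimal free resolutions of $R/I$ and $R/G$ are, respectively,
\begin{align*}
&K_i\oplus K_{i-1}(-d_{n-1})\oplus K_{i-1}(-d_n)\oplus K_{i-1}(-d_{n+1})\oplus F_{i-2},\\
&K_i\oplus F_{i-1}(d_{n+1})\oplus K_{i-2}(d_{n+1}-d_{n-1}-d_n),
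\end{align*}
where $K_\bullet$ is the Koszul complex on $f_1,\dots,f_{n-2}$.
\item In the remaining case the same holds after replacing the two numbers $a_{(c+1)/2}=b_{(c-1)/2}=0$ by a common integer $g\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
A general skew system of type $(d_1,\dots,d_c)$ is non-zero on every edge and satisfies Proposition \ref{prop:grid}. Combining Proposition \ref{prop:realize} with Lemma \ref{lem:open}, we find that a general tuple is balanced and that all its maps $\partial_p$ have maximal rank. The only possible exception is the square matrix $\partial_{(c+1)/2}$ in case (b), and we let $g$ be its corank.

Since $c\ge2$, and $c\ge5$ in case (b), the map $\partial_c$ is injective and $\partial_1$ is surjective. The theorem now follows from \eqref{eq:F} and Lemma \ref{lem:cone}.
\end{proof}

In case (a) we have $a_{p+1}b_p=0$ for all $p$, so $F_p$ and $F_{p+1}$ have no summand in common. Thus every coincidence of shifts between consecutive modules in the resolution of $R/I$ involves a summand of the Koszul complex on $f_1,\dots,f_{n+1}$.

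Let $R$ act by differentiation on forms in the dual variables. Consider a general form which has a given degree and is killed by $f_1,\dots,f_{n-2}$. Its annihilator defines the general Gorenstein algebra that is relatively compressed with respect to $(f_1,\dots,f_{n-2})$, in the sense of \cite{MMN}.

\begin{corollary}\label{cor:gor}
Let $n\ge4$, let $f_1,\dots,f_{n-2}$ be general forms of degrees $d_i\ge2$, and let $e\ge\tau-1$. Let $\Phi$ be a general form of degree $2e+1$ killed by $f_1,\dots,f_{n-2}$. Then the $i$-th module in the minimal free resolution of $R/\operatorname{Ann}(\Phi)$ is
$$
K_i\oplus R(-e-i)^{a_{i-1}}\oplus R(-e-1-i)^{b_{i-1}}\oplus K_{i-2}(\tau-2e-3),
$$
with $a_p$ and $b_p$ as in Theorem \ref{thm:main}, including the modification in case \textup{(b)}.
\end{corollary}
\begin{proof}
Choose $d>2e+1$, and set $d_{n-1}=d_n=d$ and $d_{n+1}=2d+\tau-2e-3$. Then \eqref{eq:cone} holds and $s=d_{n+1}+e$. Let $\Psi$ be the dual generator of the complete intersection $(f_1,\dots,f_n)$. Then $G=\operatorname{Ann}(f_{n+1}\circ\Psi)$, and $f_{n+1}\circ\Psi$ has degree $2e+1$.

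By Gorenstein duality, every form of this degree killed by $f_1,\dots,f_n$ equals $f_{n+1}\circ\Psi$ for some $f_{n+1}$. The forms $f_{n-1}$ and $f_n$ impose no condition, since $d>2e+1$. So a general $f_{n+1}$ gives a general $\Phi$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex}
Let $n=5$ and take the degrees $(2,2,2,4,4,4)$, so that $s=6$ and $\Delta=8$. Theorem \ref{thm:main} gives the Betti table of $R/I$ on the left. The table on the right is that of powers of general linear forms with the same degrees, obtained from \cite[Theorem 3.8]{Dannetun}.
$$
\begin{matrix}
 &0&1&2&3&4&5\\
0:&1&.&.&.&.&.\\
1:&.&3&.&.&.&.\\
2:&.&.&3&.&.&.\\
3:&.&3&.&1&.&.\\
4:&.&.&9&.&.&.\\
5:&.&.&8&25&.&.\\
6:&.&.&.&.&19&8
\end{matrix}
\qquad\qquad
\begin{matrix}
 &0&1&2&3&4&5\\
0:&1&.&.&.&.&.\\
1:&.&3&.&.&.&.\\
2:&.&.&3&.&.&.\\
3:&.&3&.&1&.&.\\
4:&.&.&9&.&.&.\\
5:&.&.&8&25&8&.\\
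6:&.&.&.&8&19&8
\end{matrix}
$$
Both algebras have Hilbert function $(1,5,12,20,25,21,8)$. The powers have a redundant summand $R(-9)^8$ in the third and fourth modules, which disappears for general forms.
\end{example}

Two problems remain open. The first is to find the number $g$ in Theorem \ref{thm:main}(b). It is bounded in terms of $n$ alone, since only one subgrid of type $(3,\dots,3)$ contributes to it in the proof of Proposition \ref{prop:grid}. The second is to remove hypothesis \eqref{eq:cone}, for instance for $n+1$ general quadrics. Our construction takes $f_{n-1},f_n,f_{n+1}$ from sections of $\mathcal F$ of degrees $e_j$, and $N$ has no elements of negative degree. So it does not reach the case where the last three degrees are small compared with $\tau$.

\end{document}
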